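\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kma}{\mathfrak{g}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rp}{\Delta_+}
\newcommand{\rimp}{\Delta^{im}_+}
\newcommand{\Ybar}{\overline{Y}}
\newcommand{\pfbegin}{\noindent {\em Proof:} }
\DeclareMathOperator{\htt}{ht}

\begin{document}

\title[Unimodality of Kostka-Foulkes polynomials]{Unimodality of Kostka-Foulkes polynomials for indefinite Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the shape of the Kostka-Foulkes polynomials $K_{\lambda\mu}(t)$ of every indecomposable symmetrizable Kac-Moody algebra of indefinite type, when $\lambda-\mu$ has large height $N$ and points in a regular antidominant direction. The coefficients rise to a maximum in degree $\log N+O(1)$ and then fall, except possibly for a bounded number of top coefficients, which we compute. The whole polynomial is unimodal if the Dynkin diagram contains a cycle. We also find the limiting ratios of consecutive coefficients, a central limit theorem, and the zeros near the origin.
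\end{abstract}

\maketitle

\section{Introduction}

For a finite dimensional simple Lie algebra, the Kostka-Foulkes polynomial $K_{\lambda\mu}(t)$ is Lusztig's $t$-analog of the multiplicity of the weight $\mu$ in the irreducible module $L(\lambda)$ \cite{lusztig,kato}. Viswanath \cite{vis} defined Kostka-Foulkes polynomials for all symmetrizable Kac-Moody algebras, and showed that Lusztig's alternating sum still computes them. For simply laced affine algebras he evaluated them on the basic representation. Slofstra \cite{slofstra} interpreted their coefficients through a filtration of the weight spaces, in affine type and more generally when $\lambda-\mu$ has affine support.

Indefinite type is harder, because the alternating sum involves root multiplicities for which no closed form is known. One would still like to know what the polynomials look like: how large the coefficients are, where they concentrate, and whether they are unimodal. Unimodality is delicate even in finite type. It fails for the zero weight of the adjoint representation of $E_8$, where the polynomial lists the exponents. In type $A$ it is known for special families (see \cite{kirillov}), and limit laws for $\mu=(1^n)$ are found in \cite{bks}.

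In this article we answer these questions for almost all dominant weights, in every indefinite symmetrizable type. Let $\kma$ be indecomposable, let $L(\lambda)$ be nontrivial, and write
$$K_{\lambda\mu}(t)=k_1t+k_2t^2+\cdots+k_Nt^N,\qquad N=\htt(\lambda-\mu).$$
Let $\lambda-\mu$ go to infinity in a closed subcone of the open cone
$$\cone:=\Big\{\beta=\sum_i\beta_i\alpha_i:\ \beta_i>0\text{ and }\beta(\alpha_i^\vee)<0\text{ for all }i\Big\}.$$
Our main result (theorem \ref{mainthm}) is that for all large $N$, uniformly in $\lambda$,
\begin{equation}\label{shape}
0<k_1<\cdots<k_m\geq k_{m+1}>\cdots>k_{N-s_0}>0,\qquad m=\log N+O(1).
\end{equation}
Here $s_0$ depends only on $\kma$. The remaining coefficients are independent of $\mu$ and are given by a product formula. This yields a necessary and sufficient condition for $K_{\lambda\mu}(t)$ to be unimodal. The condition holds for all $\lambda$ if the Dynkin diagram contains a cycle, and can fail if it is a tree.

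The main step is an estimate valid from the lowest degree up to any degree $j$ with $N-j\to\infty$ (theorem \ref{ratio}):
$$\frac{k_j}{k_{j+1}}=\min\Big\{\frac{j}{\log (N-j)},\ \tau_j\Big\}+o(1).$$
The number $\tau_j>1$ comes from a convex minimization problem on the zero set of the Weyl-Kac denominator. The two terms of the minimum reflect a phase transition. Beyond it, a typical partition of $\lambda-\mu$ into $j$ positive roots acquires its additional parts as simple roots.

Our models are two classical results: Szekeres' theorem on partitions with a given number of parts \cite{szekeres}, and Balazard's theorem on integers with a given number of prime factors \cite{balazard}. In low degrees we follow the method of Sathe and Selberg \cite{selberg} (see also \cite{fso}), combined with smooth point asymptotics as in \cite{pw}. A one-variable form of the phase transition appears in work of Nicolas \cite{nicolas}. To use these ideas we must understand the denominator on the boundary of the region where characters converge. That region was studied by Kac and Peterson \cite{kp}. For other work on the growth of root multiplicities, see \cite{ccmtz} and \cite{legros}; the latter uses the zeros of a truncated denominator.

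Our results are asymptotic. They do not cover weights of small depth or directions approaching the boundary of $\cone$, and they do not give a combinatorial rule for the coefficients.

In \S\ref{defs} we fix notation and prove two lemmas on root multiplicities. The zeros of the denominator are studied in \S\ref{zeros}, and the coefficients of low degree in \S\ref{low}. The main theorem is proved in \S\ref{mainsec}. Some consequences and an example are in \S\ref{misc}.

\section{Definitions}\label{defs}

\subsection{}
Our reference for Kac-Moody algebras is \cite{kac}. Throughout, $\kma$ is indecomposable, symmetrizable and of indefinite type. It has simple roots $\alpha_1,\dots,\alpha_n$, root lattice $Q$, Weyl group $W$ with simple reflections $r_i$, and invariant form $(\cdot,\cdot)$. We write $\rp$ and $\rimp$ for the positive and the positive imaginary roots, and $m_\alpha$ for root multiplicities. A dominant integral weight $\lambda$ is {\em nontrivial} if $\lambda(\alpha_i^\vee)>0$ for some $i$.

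For $\gamma=\sum\gamma_i\alpha_i\in Q\otimes\R$ and $h\in\mathbb C^n$, put $\gamma(h):=\sum\gamma_ih_i$. Thus $\htt\gamma=\gamma(\one)$, where $\one=(1,\dots,1)$. We regard $\alpha_i^\vee$ as a vector in $\R^n$, so that $r_ih=h-h_i\alpha_i^\vee$. Inequalities between vectors are coordinatewise.

Since $\kma$ is indefinite, the cone $\cone$ is nonempty, and every nonzero $\gamma\geq0$ has $\gamma(\alpha_i^\vee)<0$ for some $i$ \cite[Thm 4.3]{kac}. We also use the following facts from \cite[Chap.~5]{kac}. The set $\rimp$ contains $\cone\cap Q$, and it is stable under $W$ and under multiplication by positive integers. Any two of its elements have inner product $\leq0$.

For dominant integral $\lambda$, let
$$A_\lambda:=\sum_{w\in W}(-1)^{\ell(w)}e^{w(\lambda+\rho)-(\lambda+\rho)},\qquad
D:=A_0=\prod_{\alpha\in\rp}(1-e^{-\alpha})^{m_\alpha}.$$
We view $e^{-\gamma}$ as the function $h\mapsto e^{-\gamma(h)}$. The coefficients of $A_\lambda$ lie in $\{0,\pm1\}$. So $A_\lambda$ is holomorphic for $\operatorname{Re}h>0$, and for each $\epsilon>0$ it is bounded on $\operatorname{Re}h\geq\epsilon\one$, uniformly in $\lambda$. By the Weyl-Kac formula, $A_\lambda/D=\sum_\gamma\dim L(\lambda)_{\lambda-\gamma}\,e^{-\gamma}$.

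If $\lambda-\beta$ is dominant, as it is for $\beta\in\cone\cap Q$, then \cite[Thm 1]{vis} states that
\begin{equation}\label{kdef}
K_{\lambda,\lambda-\beta}(t)=[e^{-\beta}]\ A_\lambda\prod_{\alpha\in\rp}(1-te^{-\alpha})^{-m_\alpha}.
\end{equation}
The reader may take this as the definition. Replacing $A_\lambda$ by $1$ gives $\sum_j\mathcal P_j(\beta)t^j$, where $\mathcal P_j(\beta)$ is the number of Kostant partitions of $\beta$ with $j$ parts.

\subsection{}
Let $Y$ be the interior of the set of $h\in\R^n$ for which $\sum_{\alpha\in\rimp}m_\alpha e^{-\alpha(h)}$ converges. It is convex and $W$-stable, and $\Ybar+\R^n_{>0}\subset Y$. It is nonempty because $m_\alpha\leq n^{\htt\alpha}$. The product
$$R:=\prod_{\alpha\in\rimp}(1-e^{-\alpha})^{m_\alpha}$$
converges to a nowhere vanishing function on $Y+\ii\R^n$. We put
$$\Sigma:=\partial Y\cap\R^n_{>0}.$$

\begin{lemma}\label{stab}
Every point of $\Ybar$ has finite stabilizer in $W$. In particular, $0\notin\Ybar$.
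\end{lemma}
\pfbegin
Fix $\gamma\in\cone\cap Q$ and consider the imaginary roots $2w\gamma$, $w\in W$. Any two have negative inner product. For $w\neq1$, the vector $w\gamma-\gamma$ is nonzero and $\geq0$, so its norm $-2(\gamma,w\gamma-\gamma)$ is positive. The difference of two of our roots thus has positive norm and lies in $2Q$, so it is not a root.

Root vectors for finitely many positive roots, all of whose inner products are negative and none of whose differences is a root, freely generate a free Lie algebra \cite[\S\S11.12--11.13]{kac}. Apply this to the $2w\gamma$ with $w$ in a finite set $F\subset W$. All roots of the resulting subalgebra are imaginary. So the character of its enveloping algebra is bounded coefficientwise by $R^{-1}$, and converges on $Y$. This character is $(1-\sum_{w\in F}e^{-2w\gamma})^{-1}$. Hence $\sum_{w\in W}e^{-2(w\gamma)(h)}\leq1$ for all $h\in\Ybar$, and the lemma follows. \qed

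\begin{lemma}\label{div}
In this lemma $\kma$ may be any indecomposable symmetrizable Kac-Moody algebra. Suppose that $h>0$ and $\sum_{\alpha\in\rp}m_\alpha e^{-\alpha(h)}=\infty$.
\begin{enumerate}
\item Let $f:Q^+\to\R_{\geq0}$, and suppose that for some $i$ the sum $f(\gamma)+f(\gamma+\alpha_i)$ is bounded away from $0$. Then $\sum_{\alpha\in\rp}f(\alpha)m_\alpha e^{-\alpha(h)}=\infty$.
\item If $\lambda$ is nontrivial, then $\sum_\gamma\dim L(\lambda)_{\lambda-\gamma}\,e^{-\gamma(h)}=\infty$.
\end{enumerate}
\end{lemma}
\pfbegin
The hypothesis forces $\kma$ to be indefinite. Let $\sigma_i$ be the sum of $m_\alpha e^{-\alpha(h)}$ over the positive roots with $\alpha(\alpha_i^\vee)<0$. For such roots, $\mathfrak{sl}_2$ theory gives $m_{\alpha+\alpha_i}\geq m_\alpha$. So (1) holds for the index $i$ whenever $\sigma_i=\infty$.

If $\alpha\neq\alpha_i$ and $\alpha(\alpha_i^\vee)>0$, then $r_i\alpha$ contributes a term to $\sigma_i$ that exceeds $m_\alpha e^{-\alpha(h)}$. So $\sigma_i=\infty$ as soon as the sum over all roots with $\alpha(\alpha_i^\vee)\neq0$ diverges. Every root pairs nontrivially with some simple coroot, so this happens for some $i$. If $i'$ is adjacent to $i$, apply (1) to the indicator function of $\gamma(\alpha_{i'}^\vee)\neq0$ to get $\sigma_{i'}=\infty$. Since the diagram is connected, this proves (1).

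Let $v_\lambda$ be a highest weight vector. For $x\in\kma_\alpha$ and $y\in\kma_{-\alpha}$ we have $xyv_\lambda=(x,y)(\lambda,\alpha)v_\lambda$. Hence $\dim L(\lambda)_{\lambda-\alpha}\geq m_\alpha$ whenever $(\lambda,\alpha)>0$. Now (2) follows from (1), applied to the indicator function of $(\lambda,\gamma)>0$. \qed

\section{Zeros of the denominator}\label{zeros}

\subsection{}
We first describe $Y$ near a boundary point, allowing the point to lie on a wall.

\begin{proposition}\label{tangent}
Let $h\in\partial Y$ with $h\geq0$, and let $J:=\{i:h_i=0\}$. Then $R$ extends holomorphically to a neighbourhood of $h$ and vanishes there on $\partial Y$. Its lowest order Taylor term at $h$ is a constant times a product $\theta_1\cdots\theta_d$ of linear forms $\theta_a\geq0$ of height $1$. Moreover:
\begin{enumerate}
\item the cone $T:=\{v:h+\epsilon v\in Y\text{ for small }\epsilon>0\}$ equals $\{v:\theta_a(v)>0\text{ for all }a\}$;
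\item $(\theta_a,\alpha_i)=0$ for $i\in J$, and $(\theta_a,\theta_b)=0$ for $a\neq b$.
\end{enumerate}
\end{proposition}
\pfbegin
By lemma \ref{stab}, $W_J$ is finite. So $h$ is interior to the Tits cone, and for some $\epsilon>0$ all but finitely many positive roots satisfy $\alpha(h)\geq\epsilon\htt\alpha$ \cite[Prop.~3.12]{kac}. Each $\rho-w\rho$ is a sum of distinct positive roots, so the series $D$ converges normally near $h$. So does the product $D^{re}:=\prod(1-e^{-\alpha})$ over the positive real roots. Near $h$ this product is a unit times $\Pi$, the product of the positive roots supported on $J$.

We have $D=D^{re}R$ wherever the real part lies in $Y$. By convexity, $Y$ contains $W_J$-fixed points arbitrarily near $h$. Hence $\Pi$ divides $D$, and $R=D/D^{re}$ is holomorphic near $h$.

Write $-\log R=\sum c_\gamma e^{-\gamma}$, where $\gamma\in\rimp$ and $c_\gamma\geq m_\gamma$. For $h'\in\partial Y$, the function $-\log R(h'+z\one)$ is a power series in $e^{-z}$ with nonnegative coefficients and radius of convergence $1$. By Pringsheim's theorem it is singular at $z=0$. So $R(h')=0$ if $h'$ is near $h$.

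Let $R_d$ be the lowest order term of $R$ at $h$; its degree $d$ is at least $1$. Since $\epsilon^{-d}R(h+\epsilon v)\to R_d(v)$, Hurwitz's theorem shows that $R_d$ has no zeros on $T+\ii\R^n$. Note that $T\supset\R^n_{>0}$. For $v>0$,
$$\frac{\partial_\one R_d(v)}{R_d(v)}=\lim_{\epsilon\downarrow0}\ \sum_\gamma c_\gamma e^{-\gamma(h)}\,\epsilon\htt(\gamma)\,e^{-\epsilon\gamma(v)}.$$
By the continuity theorem for Laplace transforms, the left side is the Laplace transform of a positive measure on the closed cone $Z$ spanned by $\rimp$. The left side is homogeneous of degree $-1$. So in polar coordinates $r\theta$ with $\htt\theta=1$, this measure has the form $dr\,d\nu(\theta)$. Therefore
$$\frac{d}{dz}\log R_d(v+z\one)=\int\frac{d\nu(\theta)}{z+\theta(v)}.$$

The polynomial $z\mapsto R_d(v+z\one)$ has degree $d$, and the last formula shows that its zeros are real. By uniqueness of Stieltjes transforms, the image of $\nu$ under $\theta\mapsto-\theta(v)$ is the sum of unit masses at these zeros. Using $n$ independent vectors $v$, we see that $\nu$ has finite support. Using a generic $v$, we see that $\nu$ is a sum of unit masses at points $\theta_1,\dots,\theta_d\in Z$. Thus $R_d=R_d(\one)\,\theta_1\cdots\theta_d$.

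The cone $T$ is connected and $R_d$ has no zeros on it, so every $\theta_a$ is positive on $T$. Conversely, suppose that all $\theta_a(v)>0$. For small $\epsilon$, the function $R$ has no zeros on the segment from $h+\epsilon\one$ to $h+\epsilon v$. This segment starts in $Y$ and cannot meet $\partial Y$. So $v\in T$, which proves (1).

For (2), let $\Box:=\sum(\alpha_i,\alpha_{i'})\,\partial_i\partial_{i'}$. Each exponent $\gamma=\rho-w\rho$ of $D$ satisfies the Casimir identity $(\gamma,\gamma)=2(\rho,\gamma)$. So $\Box D$ is a first order derivative of $D$, and $\Box$ kills the lowest order term of $D$. That term is a nonzero multiple of $\Pi R_d$. Also $\Box\Pi=0$, since it is $W_J$-skew and has smaller degree than $\Pi$. Hence
$$0=\frac{\Box(\Pi R_d)}{\Pi R_d}=\sum_{a\neq b}\frac{(\theta_a,\theta_b)}{\theta_a\theta_b}
+2\sum_{\alpha}\sum_a\frac{(\theta_a,\alpha)}{\alpha\,\theta_a},$$
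where $\alpha$ runs over the factors of $\Pi$. The reflection $r_\alpha$ preserves $R_d$ and $T$, so it permutes the $\theta_a$ up to positive scalars. This gives
$$2\sum_a\frac{(\theta_a,\alpha)}{\alpha\,\theta_a}
=\sum_a\frac{(\theta_a,\alpha)}{\alpha}\Big(\frac1{\theta_a}-\frac1{r_\alpha\theta_a}\Big)
=-\sum_a\frac{(\theta_a,\alpha)\,\theta_a(\alpha^\vee)}{\theta_a\cdot r_\alpha\theta_a}.$$
Now evaluate at $\one$. Inner products are $\leq0$ on $Z$, so every term is $\leq0$. Hence every term vanishes, which proves (2). \qed

\subsection{}
We can now list the properties of $\Sigma$ that we need.

\begin{proposition}\label{smooth}
Let $h\in\Sigma$.
\begin{enumerate}
\item $D(h)=0$, and $dD(h)=\kappa\,\theta$ with $\kappa=\kappa(h)>0$ and $\htt\theta=1$.
\item $A_\lambda(h)>0$ for nontrivial $\lambda$. On a compact subset of $\Sigma$, it has a positive lower bound independent of $\lambda$.
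\item $D(h+\ii\phi)\neq0$ for $\phi\in\R^n\setminus2\pi\Z^n$.
\item The Hessian $D''(h)$ is negative definite on $\ker\theta$.
\item The map $h\mapsto\theta$ is a diffeomorphism from $\Sigma$ onto $\{\theta\in\cone:\htt\theta=1\}$.
\end{enumerate}
\end{proposition}
\pfbegin
(1) We apply proposition \ref{tangent} with $J=\emptyset$, and must show that $d=1$.

We claim that every coordinate of $\theta_a$ is positive. Suppose the $i$th is zero. The half-line obtained from $h$ by increasing $h_i$ lies in $\Ybar$. By proposition \ref{tangent}(1) it misses $Y$, so $D$ vanishes on it. Letting $h_i\to\infty$ gives $D_0(h)=0$, where $D_0$ is the denominator of the diagram with node $i$ removed. So some component of that diagram satisfies the hypothesis of lemma \ref{div}.

This component is adjacent to $i$. The root space $\kma_{-\alpha_i}$ therefore generates a nontrivial integrable highest weight module for it. Let $\chi$ be the sum of $m_\alpha e^{-\alpha}$ over the roots in which $\alpha_i$ has coefficient $1$. By lemma \ref{div}(2), $\chi(h+z\one)\to\infty$ as $z\downarrow0$. Now $-\chi D_0$ is the part of $D$ linear in $e^{-\alpha_i}$. So $\chi(h+z\one)$ is meromorphic at $z=0$, and must have a pole there. This contradicts
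$$\chi(h+z\one)\leq-\log D(h+z\one)=O(\log(1/z)),$$
and proves the claim.

Since $r_ih\in\Ybar$ and $h_i>0$, we have $\theta_a(\alpha_i^\vee)\leq0$ for all $i$. At least one of these inequalities is strict. With the claim, this gives $(\theta_a,\theta_b)<0$ for all $a,b$. Hence $d=1$ by proposition \ref{tangent}(2). Near $h$, the set $\Sigma$ is now the smooth hypersurface $D=0$, and $Y$ is the side where $D>0$.

(2) By lemma \ref{div}(2), $(A_\lambda/D)(h+z\one)\to\infty$ as $z\downarrow0$. Since the zero of $D$ is simple, $A_\lambda(h)>0$. Next, $L(\lambda)$ is the quotient of $U(\mathfrak n_-)$ by the left ideal generated by the elements $f_i^{\lambda(\alpha_i^\vee)+1}$ \cite[Cor.~10.4]{kac}. So if $\lambda(\alpha_i^\vee)>0$, then $A_\lambda/D$ dominates $A_{\Lambda_i}/D$ coefficientwise, where $\Lambda_i$ is a fundamental weight. Thus $A_\lambda\geq\min_iA_{\Lambda_i}$ on $\Sigma$.

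(3) Suppose that $\phi_i\notin2\pi\Z$. For $z>0$,
$$\log\frac{|D(h+z\one+\ii\phi)|}{D(h+z\one)}\ \geq\sum_{\alpha\in\rp}\big(1-\cos\alpha(\phi)\big)\,m_\alpha e^{-\alpha(h+z\one)}.$$
By lemma \ref{div}(1), the right side tends to infinity as $z\downarrow0$. If $D(h+\ii\phi)$ were zero, the left side would be bounded above, by (1).

(4) Let $v\in\ker\theta$ be nonzero. At $h+z\one$ we have
$$-\frac{\partial_v^2D}{D}+\Big(\frac{\partial_vD}{D}\Big)^2=-\partial_v^2\log D\ \geq\sum_{\alpha\in\rp}\alpha(v)^2\,m_\alpha e^{-\alpha(h+z\one)}.$$
Again the right side tends to infinity, while $\partial_vD/D$ stays bounded. So $\partial_v^2D(h)<0$.

(5) By (4), the map is a local diffeomorphism and $\Sigma$ contains no segment. Since $\theta$ supports $Y$ at $h$, the map is injective. We also have $\theta(\alpha_i^\vee)<0$ for all $i$, for otherwise an initial piece of the segment $[h,r_ih]$ would lie in $\Sigma$. So $\theta\in\cone$.

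Conversely, given $\beta\in\cone$, let $h$ minimize $\beta$ on $\Ybar\cap\R^n_{\geq0}$. By lemma \ref{stab}, $h\neq0$, and hence $h\in\partial Y$. Let $J$ and $T$ be as in proposition \ref{tangent}. Every point near $h$ is $W_J$-conjugate to a point $h'\geq0$, and $\beta(wh')\geq\beta(h')$ for all $w\in W$. So $\beta\geq0$ on $T$. If $i\in J$, then $T$ is stable under translation by $\R\alpha_i^\vee$, by proposition \ref{tangent}. This would force $\beta(\alpha_i^\vee)=0$. Hence $J=\emptyset$ and $h\in\Sigma$, and $\beta$ is a positive multiple of $\theta$. \qed

\vspace{2mm}
For $\beta\in\cone$, let $h_\beta$ be the point of $\Sigma$ at which $\theta=\beta/\htt\beta$. It depends smoothly on $\beta$, and it minimizes $\beta$ on $\Ybar$. For $h\in\Sigma$, we put
$$\tau(h):=\exp\big(\min_ih_i\big)>1.$$

\section{Coefficients of low degree}\label{low}

From now on $\lambda$ is nontrivial, $\cone_0\subset\cone\cup\{0\}$ is a closed cone, and $\beta\in\cone_0\cap Q$ has height $N>0$. Thus $h_\beta$ stays in a compact subset of $\Sigma$. All estimates are uniform in $\lambda$ and $\beta$, and $c$ denotes a positive constant that may vary from line to line.

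\subsection{}
We will need \eqref{kdef} both as it stands and with the simple roots left out. For $l=1,2$, define
$$K^{(l)}_\beta(t)=\sum_jk^{(l)}_j(\beta)\,t^j:=[e^{-\beta}]\ A_\lambda\prod_{\htt\alpha\geq l}(1-te^{-\alpha})^{-m_\alpha}.$$
The product equals $G_l\,D^{-t}$, where
$$G_l(t,\cdot):=\prod_{\htt\alpha<l}(1-e^{-\alpha})^{t}\prod_{\htt\alpha\geq l}\Big(\frac{(1-e^{-\alpha})^t}{1-te^{-\alpha}}\Big)^{m_\alpha}.$$
Each fraction is $1+O(|e^{-2\alpha}|)$. Fix $\epsilon>0$, and let $h\in\Sigma$ and $|t|\leq\tau(h)^l-\epsilon$. For small $\delta>0$ we have $2(h-\delta\one)\in Y$. So $G_l(t,h')$ is holomorphic, bounded and nonzero for $\operatorname{Re}h'\geq h-\delta\one$. It is positive for real arguments.

\begin{proposition}\label{asym}
Let $h=h_\beta$ and $\epsilon>0$. As $N\to\infty$, uniformly for complex $t$ with $|t|\leq\tau(h)^l-\epsilon$,
$$K^{(l)}_\beta(t)=A_\lambda(h)\,e^{\beta(h)}\,N^{\,t-\frac{n+1}2}\;t\,\big(g_l(t,h)+o(1)\big).$$
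Here $g_l(t,h):=b(h)\,\kappa(h)^{-t}\,G_l(t,h)/\Gamma(t+1)$, and $b$ is a positive continuous function on $\Sigma$.
\end{proposition}
\pfbegin
Evaluate all series at $h+\ii\phi+z\one$, where $\phi\in[-\pi,\pi]^{n-1}\times\{0\}$, and regard them as functions of $u=e^{-z}$ and $\phi$. Then
$$e^{-\beta(h)}K^{(l)}_\beta(t)=(2\pi)^{1-n}\int e^{\ii\beta(\phi)}\,[u^N]\big(A_\lambda G_lD^{-t}\big)\,d\phi.$$
By proposition \ref{smooth}(3), the only zero of $D$ with $|u|\leq1$ is $(u,\phi)=(1,0)$. So the $\phi$ outside a small fixed neighbourhood of $0$ contribute $O(e^{-cN})$.

For $\phi$ in that neighbourhood, we can write $D=(1-ue^{-\zeta(\phi)})\,U(u,\phi)$. Here $U$ has no zeros on a fixed disc of radius greater than $1$, and $U(1,0)=\kappa$. Expanding the equation $D(h+\ii\phi-\zeta\one)=0$ gives
$$\zeta(\phi)=\ii\theta(\phi)+\tfrac12q(\phi)+O(\|\phi\|^3),$$
where $q(\phi):=-\kappa^{-1}D''(h)(\phi',\phi')$ and $\phi':=\phi-\theta(\phi)\one$. By proposition \ref{smooth}(4), $q$ is positive definite on $\R^{n-1}\times\{0\}$.

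Let $V$ be bounded and holomorphic on a disc of radius greater than $1$, and let $t$ be bounded. Darboux's estimate \cite[Chap.~VI]{fs} says that
$$[u^N]\,(1-u)^{-t}V(u)=N^{t-1}\big(V(1)/\Gamma(t)+O(N^{-1})\big).$$
We apply it after rescaling $u$ by $e^{\zeta(\phi)}$. Since $\beta=N\theta$, the integrand becomes
$$e^{-Nq(\phi)/2+O(N\|\phi\|^3)}\,N^{t-1}\Big(\frac{A_\lambda(h)\,G_l(t,h)\,\kappa^{-t}}{\Gamma(t)}+O(\|\phi\|+N^{-1})\Big).$$
Now use Laplace's method and the lower bound in proposition \ref{smooth}(2). With $b:=((2\pi)^{n-1}\det q)^{-1/2}$, we get the stated formula with $tg_l+o(1)$ in place of $t(g_l+o(1))$.

Finally, $K^{(l)}_\beta(0)=[e^{-\beta}]A_\lambda=0$, because $\lambda-\beta+\rho$ is dominant and differs from $\lambda+\rho$. So the error term is a holomorphic function vanishing at $t=0$. By the maximum principle it remains $o(1)$ after division by $t$. \qed

\subsection{}
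We next extract coefficients. Two finite differences must be controlled, because the coefficients vary slowly near their maximum.

\begin{proposition}\label{coef}
Let $h=h_\beta$, $x=\log N$ and $\epsilon>0$. Define $E_j$ by
$$k^{(l)}_j(\beta)=A_\lambda(h)\,e^{\beta(h)}\,N^{-\frac{n+1}2}\,\frac{x^{j-1}}{(j-1)!}\,E_j.$$
Then, uniformly for $1\leq j\leq(\tau(h)^l-\epsilon)x$,
\begin{gather*}
E_j=g_l(j/x,h)+o(1),\qquad E_{j+1}-E_j=O(x^{-1}),\\
E_{j+2}-2E_{j+1}+E_j=O(x^{-2}).
\end{gather*}
For large $N$, the $k^{(l)}_j(\beta)$ in this range are positive and strictly log-concave, and
\begin{equation}\label{lowratio}
k^{(l)}_j(\beta)\big/k^{(l)}_{j+1}(\beta)=(j/x)\big(1+O(x^{-1})\big).
\end{equation}
\end{proposition}
\pfbegin
Let $\tilde g(t)=\sum\tilde g_mt^m$ be the function written as $g_l+o(1)$ in proposition \ref{asym}. Cauchy's inequality gives $\tilde g_m=O((\tau(h)^l-\epsilon/2)^{-m})$. Since $N^t=e^{xt}$,
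$$E_{j+1}=\sum_{m\geq0}\tilde g_m\,(j)_m\,x^{-m},\qquad(j)_m:=j(j-1)\cdots(j-m+1).$$
The three estimates follow from
$$0\leq j^m-(j)_m\leq\tbinom m2j^{m-1},\qquad(j+1)_m-(j)_m=m\,(j)_{m-1}.$$
The values $g_l(j/x,h)$ are bounded away from zero. This gives positivity and \eqref{lowratio}, and also
$$\frac{\big(k^{(l)}_{j+1}\big)^2}{k^{(l)}_j\,k^{(l)}_{j+2}}=\Big(1+\frac1j\Big)\big(1+O(x^{-2})\big).$$
Since $j=O(x)$, the right side exceeds $1$ for large $N$. \qed

\vspace{2mm}
\noindent
{\bf Remark:} Both propositions hold, with the same proofs, if $A_\lambda$ is replaced by $1$.

\section{The main theorem}\label{mainsec}

\subsection{}
Write $k_j:=k^{(1)}_j(\beta)$ for the coefficients of $K_{\lambda,\lambda-\beta}(t)$. Proposition \ref{coef} reaches only $O(\log N)$ of them. To reach the others, we let the point of $\Sigma$ move with $j$.

\begin{lemma}\label{opt}
Let $1\leq j<N$. The function $h\mapsto\beta(h)-j\min_ih_i$ has a unique minimum point $h_{\beta,j}$ on $\Ybar\cap\R^n_{\geq0}$. This point lies in a compact subset of $\Sigma$ depending only on $\cone_0$, and $\tau(h_{\beta,j})\geq\tau(h_\beta)$. If $\theta$ is the normal of height $1$ at this point, then
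\begin{equation}\label{kkt}
\beta=(N-j)\,\theta+a^*,\qquad a^*\geq0,\qquad\htt a^*=j,
\end{equation}
and $a^*_i>0$ only if the $i$th coordinate of $h_{\beta,j}$ is minimal.
\end{lemma}
\pfbegin
Write $\min h$ for $\min_ih_i$. The function equals
$$(N-j)\min h+\sum_i\beta_i\,(h_i-\min h).$$
It is convex and proper on $\R^n_{\geq0}$, so it has a minimum point $h$. Comparing $h$ with $h_\beta$ gives
$$0\leq\beta(h)-\beta(h_\beta)\leq j\,(\min h-\min h_\beta).$$
Hence $\min h\geq\min h_\beta\geq c$. Subtracting a small multiple of $\one$ decreases the function, so $h\in\Sigma$. The minimum point is unique because $\Sigma$ contains no segment.

Large multiples of $\one$ lie in $Y$, so $\min h$ is bounded on $\Sigma$. The inequality above then gives $\beta(h)=O(N)$. Since every $\beta_i\geq cN$, the point $h$ is bounded. Finally, \eqref{kkt} is the subgradient condition for a minimum; the coefficient of $\theta$ is found by taking heights. \qed

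\begin{theorem}\label{ratio}
As $N-j\to\infty$ with $j\geq1$, the coefficients $k_j$ and $k_{j+1}$ become positive, and
\begin{align*}
k_j/k_{j+1}&=\min\Big\{\frac j{\log(N-j)},\ \tau(h_{\beta,j})\Big\}+o(1),\\
k_j/\mathcal P_j(\beta)&=A_\lambda(h_{\beta,j})+o(1).
\end{align*}
All three assertions are uniform in $j$, in $\beta\in\cone_0\cap Q$ and in nontrivial $\lambda$.
\end{theorem}
\pfbegin
If $j\leq\log N$, then $h_{\beta,j}=h_\beta+o(1)$ by \eqref{kkt}, and the theorem follows from proposition \ref{coef}. So let $j>\log N$, and put
$$s:=N-j,\quad x:=\log s,\quad h:=h_{\beta,j},\quad\tau:=\tau(h),\quad t:=\min\{j/x,\tau\}.$$
Then $1\leq t\leq\tau$, and the numbers $y_i:=te^{-h_i}$ satisfy $c\leq y_i\leq1$.

We sort partitions by the sum $a\in Q^+$ of their simple parts. Given $a$, put
$$p:=j-\htt a,\qquad\gamma:=\beta-a=s\theta+a^*-a,\qquad y^a:=\prod_iy_i^{a_i},$$
so that $\htt\gamma=s+p$. Define
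$$S(a):=y^a\,t^p\,e^{-\gamma(h)}\,k^{(2)}_p(\gamma),\qquad
S'(a):=y^a\,t^p\,e^{-\gamma(h)}\,k^{(2)}_{p+1}(\gamma).$$
Expanding the factors of \eqref{kdef} that belong to simple roots, we get
\begin{equation}\label{split}
t^je^{-\beta(h)}k_j=\sum_aS(a),\qquad t^je^{-\beta(h)}k_{j+1}=\sum_aS'(a).
\end{equation}
Nonsimple roots have height at least $2$. So every nonzero term has $-1\leq p\leq s$ and $\htt\gamma\leq2s$, and there are $O(s^n)$ such terms.

Fix a small $\epsilon>0$. Call $a$ {\em near} if $-1\leq p\leq x^2$ and $\|a-a^*\|\leq x^2\sqrt s$. Call it {\em central} if moreover $|p-tx|\leq\epsilon tx$. We will show that the central terms dominate both sums. Number the simple roots so that $a_1^*\geq j/n$, and put
$$\omega_i:=\min\Big\{j,\ \sqrt s,\ \frac1{1-y_i}\Big\},\qquad\omega:=\prod_{i\geq2}\omega_i,\qquad B:=s^{\,t-\frac{n+1}2}.$$
Here $1/0=\infty$, and each $\omega_i\geq1$.

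\vspace{2mm}
\noindent
{\em Step 1: the terms that are not near contribute $O(e^{-cx^2})$.}

For a unit vector $v\in\ker\theta$, put $h':=h+s^{-1/2}v+Ms^{-1}\one$. If the constant $M$ is large enough, then $h'\in Y$ and $D(h')\geq1/s$ for large $s$. Replace the coefficients of $A_\lambda$ by their absolute values, and evaluate the generating series at $(t\sqrt\tau,h')$. This is allowed because $t\sqrt\tau\leq\tau^{3/2}<\tau^2$. We obtain
$$|k^{(2)}_m(\gamma)|\,(t\sqrt\tau)^m\,e^{-\gamma(h')}=O\big(D(h')^{-t\sqrt\tau}\big)\leq s^{O(1)}\quad\text{for all }m.$$
Since $\gamma(h'-h)=(a^*-a)(v)/\sqrt s+O(1)$, it follows that
$$|S(a)|+|S'(a)|\leq s^{O(1)}\,\tau^{-p/2}\,e^{(a^*-a)(v)/\sqrt s}.$$
We can always choose $v$ so that $(a^*-a)(v)\leq0$, and this settles the case $p>x^2$. Otherwise $(a^*-a)(\one)=p=O(x^2)$, while $\|a-a^*\|>x^2\sqrt s$. Then some $v$ has $(a^*-a)(v)\leq-cx^2\sqrt s$. Summing over the $O(s^n)$ terms completes the step.

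\vspace{2mm}
\noindent
{\em Step 2: the near terms that are not central contribute $O(s^{-c\epsilon^2}x^{2n}\omega B)$.}

For near $a$, we have $\gamma/s=\theta+o(1)$. By lemma \ref{opt} and proposition \ref{smooth}(5), $\gamma$ lies in a fixed closed subcone of $\cone\cup\{0\}$, and $h_\gamma=h+o(1)$. So the results of \S\ref{low} apply to $\gamma$. The function $\gamma\mapsto\gamma(h)-\gamma(h_\gamma)$ is smooth, nonnegative and homogeneous of degree one, and it vanishes at $s\theta$. Hence
\begin{equation}\label{gauss}
0\leq\gamma(h)-\gamma(h_\gamma)=O\big(\|a-a^*\|^2/s\big).
\end{equation}

Apply proposition \ref{asym} with $l=2$, and Cauchy's inequality on the circle of radius $t'=(1\pm\epsilon)t$. This gives
$$|S(a)|+|S'(a)|=O\big(y^a\,B\,s^{t'-t}(t/t')^p\big).$$
Choose the sign to be that of $p-tx$. If $a$ is not central, then
$$s^{t'-t}(t/t')^p\leq\exp\Big(tx\big(\pm\epsilon-(1\pm\epsilon)\log(1\pm\epsilon)\big)\Big)\leq s^{-c\epsilon^2}.$$

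It remains to sum $y^a$. There are $O(x^2)$ values of $p$, and $p,a_2,\dots,a_n$ determine $a$. Each $a_i$ satisfies $0\leq a_i\leq j+1$ and $|a_i-a^*_i|\leq x^2\sqrt s$. So the sum of $y_i^{a_i}$ over its possible values is $O(x^2\omega_i)$. This completes the step.

\vspace{2mm}
\noindent
{\em Step 3: the central terms are positive, and $\sum_{a\ \mathrm{central}}S(a)\geq c\,x^{-2n-1}\omega B$.}

Since $(1+\epsilon)t$ is bounded away from $\tau^2$, proposition \ref{coef} applies to every central term. It gives
\begin{equation}\label{central}
S(a),S'(a)>0,\qquad S(a)/S'(a)=p/x+o(1)=t+O(\epsilon)+o(1).
\end{equation}
Now consider those $a$ with $p=\lfloor tx\rfloor$ and $\|a-a^*\|=O(\sqrt s)$. For them, proposition \ref{coef}, Stirling's formula and \eqref{gauss} give $S(a)\geq c\,y^aB/\sqrt x$. So it is enough to find such $a$ with $\sum y^a\geq c\,x^{-2n}\omega$.

Suppose that $j\leq x^2$. Then $\omega\leq x^{2n}$, and we take the single vector $a=(j-\lfloor tx\rfloor)\alpha_1$. If $t=\tau$, then $y_1=1$. If $t=j/x$, then $a=0$. In both cases $y^a=1$.

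Suppose that $j>x^2$. Then $t=\tau$ for large $s$, so $y_i=1$ whenever $a_i^*>0$. For $i\geq2$, let $a_i$ run over the integers in the interval
$$\big[\,a^*_i,\ a^*_i+1+\omega_i/(2n^2)\,\big].$$
There are at least $\omega_i/(2n^2)$ of them. Each has $y_i^{a_i}\geq c$, because either $y_i=1$ or $a_i\leq1+1/(1-y_i)$. Define $a_1$ by requiring $p=\lfloor tx\rfloor$. Then
$$a_1\geq a_1^*-tx-n-\frac j{2n}\geq\frac j{2n}-tx-n>0$$
for large $s$. We also have $y_1=1$ and $\|a-a^*\|=O(\sqrt s)$. So $\sum y^a\geq c\,\omega$, which completes the step.

\vspace{2mm}
By the three steps and \eqref{central}, each sum in \eqref{split} is $1+o(1)$ times the sum of its central terms. So $k_j$ and $k_{j+1}$ are positive, and their ratio is $t+O(\epsilon)+o(1)$. Since $\epsilon$ is arbitrary, the first formula follows.

The same argument applies with $A_\lambda$ replaced by $1$. By proposition \ref{coef}, this replacement divides each central term by $A_\lambda(h_\gamma)+o(1)$. The functions $A_\lambda$ are equicontinuous, so this factor is $A_\lambda(h)+o(1)$. This proves the second formula. \qed

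\subsection{}
It remains to treat the degrees $j$ with $N-j$ bounded. Let $n_k:=\sum_{\htt\alpha=k}m_\alpha$, and define
$$\dim_uL(\lambda):=\sum_\gamma\dim L(\lambda)_{\lambda-\gamma}\,u^{\htt\gamma},$$
\begin{equation}\label{phi}
\Phi_\lambda(u)=\sum_{s\geq0}\varphi_su^s:=\dim_uL(\lambda)\,\prod_{k\geq1}(1-u^k)^{n_k-n_{k+1}}.
\end{equation}
By a {\em cycle} in the Dynkin diagram we mean a cycle through at least three nodes.

\begin{lemma}\label{top}
\begin{enumerate}
\item If $2s\leq\min_i\beta_i$, then $k_{N-s}=\varphi_s$.
\item $\Phi_\lambda$ has nonnegative coefficients. If the Dynkin diagram contains a cycle, then so does $(1-u)\Phi_\lambda$.
\end{enumerate}
\end{lemma}
\pfbegin
(1) A contribution to $k_{N-s}$ in \eqref{kdef} consists of a term $\pm e^{-\gamma}$ of $A_\lambda$, some nonsimple roots $\alpha$, and some simple roots. These satisfy $\htt\gamma+\sum(\htt\alpha-1)=s$. The first two ingredients have total height at most $2s$, so they can be completed by simple roots in exactly one way. Hence $k_{N-s}$ is the coefficient of $u^s$ in
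$$A_\lambda\big|_{e^{-\alpha_i}=u}\ \prod_{k\geq2}(1-u^{k-1})^{-n_k}.$$
By the Weyl-Kac formula, this series is $\Phi_\lambda$.

(2) We use a variant of the principal $\mathfrak{so}(1,2)$ subalgebra of \cite{no}. The transposed Cartan matrix is also indefinite. So there are $c_i>0$ such that every simple root is negative on $\eta:=\sum c_i\alpha_i^\vee$. Put $e:=\sum\sqrt{c_i}\,e_i$ and $f:=\sum\sqrt{c_i}\,f_i$, so that $[e,f]=\eta$.

The contravariant Hermitian forms on $L(\lambda)$ and $\mathfrak n_-$ are positive definite \cite[Thm 11.7]{kac}, and $\eta$ has positive eigenvalues on both spaces. Let $v\neq0$ lie in $L(\lambda)$, or in the part of $\mathfrak n_-$ of height $-k$ with $k\geq2$. Then
$$\|fv\|^2=\|ev\|^2+\langle\eta v,v\rangle>0.$$
So $f$ is injective on these spaces. It follows that $(1-u)\dim_uL(\lambda)$ has nonnegative coefficients, and that $n_{k+1}\geq n_k$ for $k\geq2$. Finally, $n_1$ counts the nodes of the diagram and $n_2$ counts the adjacent pairs. So $n_2-n_1\geq-1$ always, and $n_2-n_1\geq0$ if there is a cycle. Both assertions now follow from \eqref{phi}. \qed

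\begin{theorem}\label{mainthm}
Let $\kma$ be an indecomposable symmetrizable Kac-Moody algebra of indefinite type. There is an integer $s_0=s_0(\kma)$ with the following property. For every closed cone $\cone_0\subset\cone\cup\{0\}$ there is an $N_0$ such that, if $\lambda$ is nontrivial and $\beta\in\cone_0\cap Q$ has height $N\geq N_0$, then the coefficients of $K_{\lambda,\lambda-\beta}(t)=\sum_{j=1}^Nk_jt^j$ satisfy:
\begin{enumerate}
\item the inequalities \eqref{shape} hold, with $m=\log N+O(1)$;
\item $k_{N-s}=\varphi_s\geq0$ for $0\leq s\leq s_0$;
\item the whole sequence $(k_j)$ is unimodal if and only if $\varphi_0\leq\varphi_1\leq\cdots\leq\varphi_{s_0}$.
\end{enumerate}
In particular, $K_{\lambda,\lambda-\beta}(t)$ is unimodal if the Dynkin diagram of $\kma$ contains a cycle.
\end{theorem}
\pfbegin
Choose $1<r<r'$ with $r'$ less than the minimum of $\tau(h_\beta)$ on $\cone_0\setminus\{0\}$. By proposition \ref{coef}, the $k_j$ with $1\leq j\leq r'\log N$ are positive and strictly log-concave. By \eqref{lowratio}, their maximum occurs at $j=\log N+O(1)$.

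For $j\geq r\log N$, the minimum in theorem \ref{ratio} is at least $r$, by lemma \ref{opt}. So there is an $s_1=s_1(\cone_0)$ such that
$$k_j>k_{j+1}>0\qquad\text{for }r\log N\leq j\leq N-s_1.$$
The two ranges overlap. This proves \eqref{shape} with $s_1$ in place of $s_0$.

Let $s_0$ be the value of $s_1$ for one fixed cone with nonempty interior. Letting $\beta\to\infty$ in that cone and using lemma \ref{top}(1), we find that $\varphi_s>\varphi_{s-1}>0$ for all $s\geq s_0$ and all nontrivial $\lambda$. For any other cone and large $N$, we have $k_{N-s}=\varphi_s$ for all $s\leq\max\{s_0,s_1\}$. This proves (1), and with lemma \ref{top}(2) it proves (2). Part (3) follows from (1) and (2). The last assertion follows from (3) and lemma \ref{top}(2). \qed

\vspace{2mm}
\noindent
{\bf Remark:} The top coefficients can be real exceptions. Suppose that the diagram is a tree and that $\lambda$ is a positive multiple of a fundamental weight. Then $\varphi_0=1$ and $\varphi_1=1+n_2-n_1=0$, so the polynomial is not unimodal.

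\section{Miscellaneous facts}\label{misc}

\noindent
6.1. Fix a nontrivial $\lambda$, and order the dominant weights $\mu\leq\lambda$ by $\htt(\lambda-\mu)$. The differences $\lambda-\mu$ are the lattice points of a polyhedron whose recession cone is the closure of $\cone$. Exhausting $\cone$ by closed subcones gives the following.

\begin{corollary}
The inequalities \eqref{shape} hold, with $m\sim\log N$, for a set of dominant weights $\mu\leq\lambda$ of density one. If the Dynkin diagram contains a cycle, then $K_{\lambda\mu}(t)$ is unimodal for a set of density one.
\end{corollary}

\noindent
6.2. For large $N$, theorem \ref{mainthm} shows that the numbers $k_j/K_{\lambda,\lambda-\beta}(1)$ form the distribution of a random variable $X$. By proposition \ref{asym}, on a disc of radius greater than $1$ we have
$$\mathbb E\,t^X=N^{t-1}\Big(\frac{t\,g_1(t,h_\beta)}{g_1(1,h_\beta)}+o(1)\Big).$$
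The main term does not involve $\lambda$. Differentiating at $t=1$, and substituting $t=\exp(\ii y/\sqrt{\log N})$, we obtain an analog of the Erd\H os-Kac theorem.

\begin{corollary}
As $\beta\to\infty$ in $\cone_0$, the mean and the variance of $X$ are $\log N+O(1)$, and $(X-\log N)/\sqrt{\log N}$ converges in distribution to a standard normal variable.
\end{corollary}

\noindent
6.3. The only zeros of $t\,g_1(t,h)$ in the disc $|t|<\tau(h)$ are those of $1/\Gamma(t)$. We apply Rouch\'e's theorem to proposition \ref{asym}, and recall that nonreal zeros come in conjugate pairs.

\begin{corollary}
Let $r>0$ be a noninteger smaller than the minimum of $\tau(h_\beta)$ on $\cone_0\setminus\{0\}$. For large $N$, the polynomial $K_{\lambda,\lambda-\beta}(t)$ has exactly $\lfloor r\rfloor+1$ zeros in $|t|\leq r$. They are real and simple, and they tend to $0,-1,\dots,-\lfloor r\rfloor$.
\end{corollary}

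\noindent
6.4. As an example, take the Cartan matrix $\left(\begin{smallmatrix}2&-3\\-3&2\end{smallmatrix}\right)$, and let $\beta$ be a multiple of $\alpha_1+\alpha_2$. By symmetry, every $h_{\beta,j}$ is the point of $\Sigma$ on the diagonal. So $1/\tau$ is the least positive zero of the principally specialized denominator
$$1-2u+2u^5-2u^{16}+\cdots,$$
and $\tau\approx1.817$. For every nontrivial $\lambda$, the coefficients peak near degree $\log N$. From degree $\tau\log N$ on, each is asymptotically $\tau$ times the next, as long as $N-j\to\infty$.

\end{document}
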